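\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\title{Non-uniqueness and uniqueness for scalar conservation laws with a kinetic relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonclassical solutions of a scalar conservation law with concave-convex flux, whose undercompressive shocks obey a kinetic relation. We show that the assumptions of the existence theory do not imply uniqueness. For the cubic flux and a decreasing Lipschitz kinetic function whose second iterate is a strict contraction, one initial datum of small total variation has a continuum of solutions. In the other direction, for general fluxes and kinetic functions, we prove uniqueness for all BV data with finitely many changes of sign. Both proofs follow shifts backwards in time through the creation and cancellation of nonclassical shocks.
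\end{abstract}

\section{Introduction and main results}
\subsection{Presentation of the problem}
When diffusion and dispersion vanish at comparable rates, the Cauchy problem
\begin{equation}\label{eq}
\partial_tu+\partial_xf(u)=0,\qquad u(0,\cdot)=\bar u,
\end{equation}
with a nonconvex flux develops shocks that violate Oleinik's condition \cite{JMS,HL}. As in the theory of phase boundaries \cite{AK}, these nonclassical shocks are selected by a kinetic relation $u_+=\varphi(u_-)$. The resulting theory is presented in \cite{LF}.

Existence for BV data has been obtained by front tracking \cite{ABLP,BLP04,LF,LL}. The kinetic function is taken to be Lipschitz and decreasing, and $\varphi\circ\varphi$ is required to be a contraction, either in the sense $|\varphi\circ\varphi(u)|\le K|u|$ with $K<1$ or in the stronger Lipschitz sense. Much less is known about uniqueness. The theorem of Baiti, LeFloch and Piccoli \cite{BLP01} (see also \cite[Chapter X]{LF}) is conditional: it assumes that there is a semigroup of solutions with $L^1$ continuous dependence. For systems with phase transitions, a semigroup was built near a fixed Riemann problem in \cite{CC}. To our knowledge, it has remained open whether the general scalar problem has such a semigroup and whether its solutions are unique. The difficulty is that a classical shock can split into a nonclassical and a classical shock, which can merge again, any number of times \cite{LS}.

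Liard and Piccoli \cite{LP} met a similar difficulty in a traffic model with a moving bottleneck. They followed the signed shifts of the waves backwards in time, treated the creation and the cancellation of a nonclassical shock as one event, and took absolute values only at the end. Here their idea is applied to kinetic relations.

We assume throughout that
\begin{equation}\label{F}
f\in C^3,\quad uf''(u)>0\ (u\neq0),\quad f'''(0)>0,\quad \lim_{|u|\to\infty}f'(u)=+\infty,
\end{equation}
and we normalize $f(0)=f'(0)=0$. Set $\lambda=f'$ and $\sigma(a,b)=\frac{f(a)-f(b)}{a-b}$. For $u\ne0$, let $\varphi^\natural(u)\neq u$ be the tangency point, defined by $\lambda(\varphi^\natural(u))=\sigma(u,\varphi^\natural(u))$. A \emph{kinetic function} is a locally Lipschitz nonincreasing map $\varphi$ such that $\varphi(0)=0$ and
\begin{equation}\label{K}
u\varphi(u)\le u\varphi^\natural(u),\qquad \Lambda(u):=\sigma(u,\varphi(u))<\sigma(u,0)\qquad(u\ne0).
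\end{equation}
For $f(u)=u^3$, \eqref{K} reads $\frac12\le-\varphi(u)/u<1$. This is the usual requirement that nonclassical shocks dissipate the entropy $u^2$.

\subsection{Main results}
Solutions are understood in the sense of Definition \ref{def}. The first theorem answers the uniqueness question in the negative.

\begin{theorem}\label{main1}
Let $f(u)=u^3$. There is a strictly decreasing Lipschitz kinetic function with $\operatorname{Lip}(\varphi\circ\varphi)<1$, and there are data $\bar u$ of arbitrarily small amplitude and total variation, for which \eqref{eq} has a continuum of solutions on $[0,1]$. At each positive time these solutions are piecewise smooth and change sign finitely many times.
\end{theorem}

We say that a function changes sign finitely many times if $\R$ is a finite union of intervals on each of which it is nonnegative or nonpositive. The second theorem locates the obstruction. It assumes neither smallness nor the existence of a semigroup.

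\begin{theorem}\label{main2}
Let $f$ satisfy \eqref{F}, let $\varphi$ be a kinetic function and let $\bar u\in BV(\R)$. Then \eqref{eq} has at most one solution in each of the following cases:
\begin{itemize}
\item[(a)] $\bar u$ changes sign finitely many times;
\item[(b)] $\varphi=\varphi^\natural$ in a neighborhood of $0$.
\end{itemize}
\end{theorem}

It follows that the hypothesis of \cite{BLP01} can fail, and that no further selection rule repairs it.

\begin{corollary}\label{cor}
For the flux and kinetic function of Theorem \ref{main1}, no map that assigns a solution to each datum of small $BV$ norm is continuous from $L^1$ to $C([0,1];L^1)$.
\end{corollary}

Lipschitz dependence already fails for the simplest kinetic relation.

\begin{theorem}\label{main3}
Let $f(u)=u^3$ and $\varphi(u)=-\beta u$ with $\frac12<\beta<1$. For every $C$ there are solutions $u,\tilde u$, with monotone piecewise constant data taking values in $[-1,1]$, such that
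$\|u(1)-\tilde u(1)\|_{L^1}>C\|u(0)-\tilde u(0)\|_{L^1}$.
\end{theorem}

The function $\varphi$ of Theorem \ref{main1} is not differentiable at $0$, and its companion $\varphi^\sharp$ (defined below) is not monotone. We do not decide whether uniqueness holds for all BV data when $\varphi$ is $C^1$ or $\varphi^\sharp$ is monotone.

Sections \ref{riem} and \ref{cauchy} fix the notion of solution. The three theorems are proved in Sections \ref{pf1}, \ref{pf2} and \ref{pf3}. Two technical lemmas are proved in the Appendix.

\section{Notations, preliminary materials and proofs}
\subsection{The Riemann problem with a kinetic relation}\label{riem}
We describe left states $a>0$; negative ones are symmetric. The map $w\mapsto\sigma(a,w)$ decreases on $(-\infty,\varphi^\natural(a)]$, where $\lambda(w)\ge\sigma(a,w)$. It increases on $[\varphi^\natural(a),a]$, where $\lambda(w)\le\sigma(a,w)$. By \eqref{K} there is a unique $\varphi^\sharp(a)\in[\varphi^\natural(a),0)$ with $\sigma(a,\varphi^\sharp(a))=\Lambda(a)$. For the cubic flux, $\sigma(a,b)=a^2+ab+b^2$ and $\varphi^\sharp(a)=-a-\varphi(a)$.

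A jump $(u_-,u_+)$ is \emph{admissible} if $u_-\neq0$ and one of the following holds:
\begin{itemize}
\item $u_+$ lies in the closed interval between $u_-$ and $\varphi^\sharp(u_-)$ (classical shock);
\item $u_+=\varphi(u_-)$ (nonclassical shock).
\end{itemize}
These are the shocks of the nonclassical Riemann solver \cite{LF,LL}. Classical shocks satisfy Oleinik's condition. A nonclassical shock violates the entropy inequality for $|u-k|$ only when $k$ lies strictly between $\varphi(u_-)$ and $\varphi^\sharp(u_-)$.

Put $\Lambda(0)=0$. For a.e.\ $a>0$ we have $(a-\varphi)\Lambda'=\lambda(a)-\Lambda+(\Lambda-\lambda(\varphi))\varphi'>0$. Thus $\Lambda$ is increasing on $[0,\infty)$. Moreover, every admissible jump with $u_->0\ge u_+$ satisfies
\begin{equation}\label{alt}
\sigma(u_-,u_+)=\Lambda(u_-)\qquad\text{or}\qquad \lambda(u_+)<\Lambda(u_-)<\sigma(u_-,u_+).
\end{equation}
Indeed, if the equality fails, then $\varphi^\sharp(u_-)<u_+\le0$, so that $\lambda(u_+)<\lambda(\varphi^\sharp(u_-))\le\Lambda(u_-)$.

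\subsection{The Cauchy problem}\label{cauchy}
\begin{definition}\label{def}
A solution of \eqref{eq} on $[0,T]$ is a bounded weak solution $u\in C([0,T];L^1_{loc})$ with $u(0)=\bar u$ and $\sup_tTV(u(t))<\infty$, such that for a.e.\ $t$ all the jumps of $u(t,\cdot)$ are admissible.
\end{definition}

Let $c$ be an upper bound for $\lambda$ on the values of the solutions considered. We use two standard facts.
\begin{itemize}
\item[(S1)] By the chain rule in $BV$ \cite[Chapter 3]{AFP}, the entropy production of a $BV$ weak solution is concentrated on its jumps, and the Rankine--Hugoniot relation holds a.e.\ along Lipschitz curves. Where all jumps satisfy Oleinik's condition, $u$ is a Kruzhkov solution. A Kruzhkov solution on $\{x_1+ct<x<x_2\}$ is determined by its data on $(x_1,x_2)$ \cite{Kr}.
\item[(S2)] Let $u$ be a Kruzhkov solution of constant sign in an open set containing $(t,x)$, and let $w$ be one of the values $u(t,x\pm)$. Then $u(s,\cdot)$ is continuous and equal to $w$ on the backward line of slope $\lambda(w)$ from $(t,x)$, for $s<t$, as long as this line stays in the open set. Such backward characteristics do not cross \cite{Lax,Da}.
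\end{itemize}
Since $u\varphi^\sharp(u)<0$, every solution satisfies the entropy inequality with $k=0$. With $p=\max(u,0)$ and $n=\max(-u,0)$, this gives
\begin{equation}\label{pn}
\partial_tp+\partial_xf(p)\le0,\qquad\partial_tn+\partial_x|f(-n)|\le0 .
\end{equation}
Each flux lies between $0$ and $c$ times the density. Hence, if $p$ or $n$ vanishes on $(x_1,x_2)$ at time $s$, it vanishes on $(x_1+c(t-s),x_2)$ at time $t>s$.

\subsection{Proof of Theorem \ref{main1}}\label{pf1}
\subsubsection{Ideas of the proof}
We take $\varphi(u)$ close to $-u$. Several nonclassical shocks can then travel together in a thin packet. New shocks are created when the packet runs over small bumps of the datum, and adjacent shocks cancel in pairs. Delaying a cancellation shifts the shocks ahead of it, in either direction. We find a cycle of interactions in which these signed shifts add up. Repeating it at smaller and smaller scales, backwards in time, gives perturbations that vanish at $t=0$.

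The parameters $\varepsilon,R,n,\eta$ are chosen in this order.

\subsubsection{Creation and cancellation of nonclassical shocks}
For small $\varepsilon>0$ and $1\le j\le10$, set
\[
h_j=h_j^0+\varepsilon(11-j),\qquad h^0=(2,0,2,0,2,0,1,1,0,0),
\]
and let $d_j=h_j+h_{j+1}$ and $e_j=h_j-h_{j+2}$. For $\varepsilon=0$,
\begin{equation}\label{de}
d=(2,2,2,2,2,1,2,1,0),\qquad e=(0,0,0,0,1,-1,1,1).
\end{equation}

A packet will be described by the following \emph{reduced system}. Its state is a list of heights $(E_1,\dots,E_N)$, with $N\le10$, which evolve by $\dot E_j=-h_j$. There are two kinds of events.
\begin{itemize}
\item Creation $P$: at a prescribed time, an entry with a prescribed value is appended to the list.
\item Cancellation $C_j$: when $E_j+E_{j+1}=0$, both entries are removed, and the rank of each later entry decreases by two.
\end{itemize}
Shift the heights by small amounts $\xi_j$. A created entry has zero shift. A cancellation $C_j$ is delayed by $(\xi_j+\xi_{j+1})/d_j$. During the delay, the entry of new rank $k\ge j$ decreases at rate $h_{k+2}$ instead of $h_k$. The shifts after $C_j$ are therefore
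\begin{equation}\label{rule}
\xi_k^+=\xi_k\quad(k<j),\qquad \xi_k^+=\xi_{k+2}+e_k\,\frac{\xi_j+\xi_{j+1}}{d_j}\quad(k\ge j).
\end{equation}

\begin{lemma}\label{cycle}
Consider the sequence of $21$ events, read from left to right,
\[
\mathcal W=P^8\,C_1\,C_1\,C_1\,P^6\,C_3\,C_2\,C_4\,C_1 .
\]
It maps lists of length two to lists of length two, and acts on their shifts by $\xi\mapsto(\xi_1+\xi_2)\nu$. For small $\varepsilon$, the vector $\nu$ has positive entries and $\mu:=\nu_1+\nu_2>1$.
\end{lemma}
\begin{proof}
The first cancellation removes both initial entries, so the result depends only on $\tau=(\xi_1+\xi_2)/2$. For $\varepsilon=0$, \eqref{de} and \eqref{rule} give
\[
\begin{array}{c|c|l}
\text{events}&\text{delay}/\tau&\text{shifts afterwards}/\tau\\\hline
P^8C_1&1&(0,0,0,0,1,-1,1,1)\\
C_1C_1&0,\ 0&(1,-1,1,1)\\
P^6C_3&1&(1,-1,0,0,1,-1,1,1)\\
C_2&-1/2&(1,0,1,-1,1/2,3/2)\\
C_4&-1/4&(1,0,1,3/2)\\
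C_1&1/2&(1,3/2).
\end{array}
\]
Thus $\nu=(1/2,3/4)$ and $\mu=5/4$. Only $d_1,\dots,d_4$ occur as denominators, so $\nu$ is continuous at $\varepsilon=0$.
\end{proof}

Fix such an $\varepsilon>0$. Then fix $R>1$ and an integer $n$ such that
\begin{equation}\label{Rn}
Rh_9>h_1,\qquad Rh_{10}>h_2,\qquad K:=\frac{\mu^n}{2R^3}\ge2 .
\end{equation}

\subsubsection{The kinetic function and the initial datum}
For small $\eta>0$ and $0\le j\le10$, put
\[
a_j=1-\eta(h_1+\dots+h_j),\qquad w_j=(-1)^ja_j .
\]
Define $\varphi(R^kw_j)=R^kw_{j+1}$ for $0\le j\le9$ and $k\in\mathbb Z$. Set $\varphi(0)=0$, and let $\varphi$ be affine between consecutive nodes.

\begin{lemma}\label{phi}
For small $\eta$, the function $\varphi$ is Lipschitz and strictly decreasing, $\frac12<-\varphi(u)/u<1$ for $u\neq0$, and $\operatorname{Lip}(\varphi\circ\varphi)<1$.
\end{lemma}
\begin{proof}
There are finitely many slopes, all negative. The bounds on $\varphi(u)/u$ hold at the nodes, hence everywhere.

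Let $I_j$ be the interval between $w_{j-1}$ and $w_{j+1}$; its length is $\eta d_j$. Up to powers of $R$, the intervals on which $\varphi$ is affine are $I_1,\dots,I_8$, $J_+=[w_0,Rw_8]$ and $J_-=[Rw_9,w_1]$. We have
\[
\varphi(I_j)=I_{j+1},\quad I_9\subset R^{-1}J_+,\quad\varphi(J_+)=J_-,\quad\varphi(J_-)\subset I_1\cup J_+ .
\]
On $I_j$ with $j\le7$, the slope of $\varphi\circ\varphi$ is $d_{j+2}/d_j<1$. On $I_8$ and $J_\pm$ it is a product of two slopes of $\varphi$ taken from $I_1,I_8,J_\pm$. These have modulus less than $1$, because $d_2<d_1$, $d_9<d_8$ and \eqref{Rn} holds.
\end{proof}

The equation and the admissible jumps are invariant under the scaling
\[
(\mathcal Su)(t,x)=R\,u\Big(\frac t2,\frac x{2R^2}\Big),
\]
which multiplies primitives in $x$ by $2R^3$. We build a configuration that is invariant under $\mathcal S$, and truncate it at the end.

\medskip\noindent\textbf{Reference heights.}
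Assign times $1<t_1<\dots<t_{21n}<2$ to the events of $n$ consecutive copies of $\mathcal W$, and pick $t_*\in(t_{21n},2)$. Repeat these events at the times $2^kt_i$, $k\in\mathbb Z$. On $(2^{k-1}t_*,2^kt_*)$, use the rates $R^{3k}h_j$.

This schedule determines the rank of each entry at each time, and the time at which the entry is cancelled. Define its reference height $\bar E$ at time $t$ as the integral of its rate from $t$ to its cancellation. Each reference height is positive until its scheduled cancellation. Hence these heights solve the reduced system with exactly the scheduled events, and $\bar E_j(2t)=2R^3\bar E_j(t)$. No cancellation in $\mathcal W$ involves the last entry of the list.

\medskip\noindent\textbf{The state on the left.}
Let $X(0)=0$ and $\dot X=R^{2k}$ on $(2^{k-1}t_*,2^kt_*)$. On the left of $X$ we place the classical shocks $(R^{k+1},R^k)$, the $k$-th of which reaches $X$ at time $2^kt_*$. It has speed $R^{2k}(R^2+R+1)$ and starts from $y_k=(2R^2)^ky_0$, where $y_0<0$. Each of these shocks is faster than the preceding ones and than the earlier part of $X$. So they do not meet before reaching $X$. We normalize the primitive of this staircase to vanish on $X$.

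\medskip\noindent\textbf{The state on the right.}
Choose $r>0$ so that the closed intervals of radius $r$ about the $t_i$ and $t_*$ are disjoint and lie in $(1,2)$. Suppose that the event at $t_i$ creates an entry of rank $N+1$. Choose a smooth $b_i\ge0$, supported in $(t_i-r,t_i+r)$, with
\begin{equation}\label{bump}
\begin{gathered}
b_i(t_i)=\bar E_{N+1}(t_i),\qquad b_i'(t_i)=-h_{N+1},\qquad b_i''(t_i)<0,\\
b_i'>-h_{N+1}\ \text{ for }t<t_i,\qquad b_i'\le0\ \text{ and }\ b_i<\bar E_{N+1}\ \text{ on }(t_i,t_i+r].
\end{gathered}
\end{equation}
This is possible because $\bar E_{N+1}$ is positive and has slope $-h_{N+1}$ on $[t_i,t_i+r]$.

Define $B$ on $[X(1),X(2)]$ by $B(X(t))=(-1)^Nb_i(t)$ on these intervals, and $B=0$ elsewhere. For small $\eta$, the method of characteristics gives a smooth solution $z$ with datum $\eta B'$ up to time $2$. Both $z$ and its primitive $Z$ vanish outside the bumps, and
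\begin{equation}\label{z}
Z=\eta B+O(\eta^3),\quad z=\eta B'+O(\eta^3),\quad \partial_xz=\eta B''+O(\eta^3),\quad\partial_tz=O(\eta^3).
\end{equation}
We extend $z$ to the strips $X(2^k)\le x\le X(2^{k+1})$, $t\le2^{k+1}$, by $\mathcal S$.

\medskip\noindent\textbf{Packets.}
A \emph{packet of order $N$} joins the state $w_0=1$ of the staircase to $z$. It consists of nonclassical shocks $(w_{j-1},w_j)$ at points $x_1<\dots<x_N$, followed by a classical \emph{leading shock} $(w_N,z)$ at $x_{N+1}>x_N$. We require that the primitive $U$ be continuous and agree with the primitives chosen above on both sides. The heights of the packet are $E_j=(-1)^{j-1}U(x_j)/\eta$. Thus
\begin{equation}\label{pos}
\begin{gathered}
x_1=X+\eta E_1,\qquad x_{j+1}-x_j=\frac{\eta(E_j+E_{j+1})}{a_j}\quad(j<N),\\
x_{N+1}-x_N=\frac{\eta E_N+(-1)^NZ(x_{N+1})}{a_N}.
\end{gathered}
\end{equation}
For small $\xi\in\R^2$, let $\Pi(\xi)$ be the profile at time $1$ whose packet has order $2$ and heights $\bar E(1)+\xi$.

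\begin{lemma}\label{period}
There is a square $Q=[-r_1,r_1]^2$ with the following property. For all small $\eta$ and all $\xi\in Q$, there is a piecewise smooth weak solution on $[1,2]$, with admissible jumps, which goes from $\Pi(\xi)$ to the image of $\Pi(F_\eta(\xi))$ under $\mathcal S$. It coincides with the staircase or with $z$ outside an $O(\eta)$ neighborhood of $X$, in which it has at most twelve shocks. The map $F_\eta$ is continuous, and as $\eta\to0$ it converges uniformly on $Q$ to
\[
F_0(\xi)=K(\xi_1+\xi_2)\,\nu/\mu .
\]
\end{lemma}
The proof is given in Appendix \ref{appA}.

\subsubsection{End of the proof}
Write $s(\xi)=\xi_1+\xi_2$, $r_2=r_1/(K+1)$ and $D=\{\xi\in Q:|s(\xi)|\le r_2\}$. Fix $\eta$ so small that $|F_\eta-F_0|_\infty\le r_2/4$ on $Q$. Then $F_\eta(D)\subset Q$, and $\pm s(F_\eta(\xi))>r_2$ whenever $s(\xi)=\pm r_2$. Consequently, the image of a path in $D$ joining the sides $s=\pm r_2$ contains another such path.

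Let $|s_0|\le r_2$. By induction, $D$ contains arbitrarily long orbits of $F_\eta$ that end on the line $s=s_0$. By compactness and a diagonal argument, there is a sequence $(\xi^k)_{k\le0}$ in $D$ with
\[
\xi^{k+1}=F_\eta(\xi^k),\qquad s(\xi^0)=s_0 .
\]

Keep only the staircase shocks and the strips of index $k\le-1$. The far left state is then $1$ and the far right state is $0$. On $[2^k,2^{k+1}]$, for $k\le-1$, let $u^{s_0}$ be the image under $\mathcal S^k$ of the solution of Lemma \ref{period} that starts from $\Pi(\xi^k)$. The pieces fit together.

The staircase is monotone, the strip of index $k$ has variation $O(R^k)$, and the packet has a bounded number of shocks. So $TV(u^{s_0}(t))$ is bounded. As $t\to0$ the packet shrinks to the origin, and $u^{s_0}(t)$ converges in $L^1$ to a datum $\bar u$ that does not depend on $s_0$. At $t=1$, \eqref{pos} gives $x_2-x_1=\eta(\bar E_1(1)+\bar E_2(1)+s_0)/a_1$, so these solutions are distinct. At a positive time, only finitely many steps and bumps remain.

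Finally, apply $\mathcal S^{-k}$ with $k$ large, followed by a dilation of $(t,x)$ that restores the time interval. This makes the amplitude and the total variation of the solutions as small as we wish. \qed

\subsection{Proof of Theorem \ref{main2}}\label{pf2}
\subsubsection{Ideas of the proof (a backwards in time method)}
The main case is a single change of sign. Until Section \ref{end2} we assume that
\begin{equation}\label{one}
\bar u\text{ has compact support},\qquad\bar u\ge0\text{ for }x<0,\qquad\bar u\le0\text{ for }x>0 .
\end{equation}
Each solution then has one interface, and all solutions follow the same formula on the left of their interfaces. We measure the shift between two interfaces by the time that a characteristic takes to go from one to the other.

While the front interface is nonclassical, a weighted version of this shift does not increase. When it is classical, we follow its right state backwards to the time at which the interface emitted it, and we show that the weighted shift was larger then. So the weighted shift never exceeds its past values.

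Set $U(t,x)=\int_{-\infty}^xu(t,y)\,dy$, so that $\partial_tU+f(\partial_xU)=0$ a.e. For $q\ge0$, let
\[
G(q)=\max_{a\ge0}\,(aq-f(a)),\qquad H(q)=\max_{w\le0}\,(f(w)-wq),
\]
and define
\[
L(t,x)=\min_{y\le\min(x,0)}\Big\{U(0,y)+tG\Big(\frac{x-y}t\Big)\Big\},\qquad v=\partial_xL\ge0 .
\]
By the Lax formula \cite{Lax}, $v$ is a Kruzhkov solution for $t>0$ and $\partial_x\lambda(v)\le1/t$. Also $\lambda(v)\le c$ for $x\le ct$. The function $L$ grows at rate at most $G(q)$ along any line of slope $q\ge0$, with equality along backward characteristics of $v$.

\begin{lemma}\label{struct}
Under \eqref{one}, each solution has a nondecreasing $c$-Lipschitz interface $\gamma$, with $\gamma(0)=0$, such that:
\begin{itemize}
\item $u\ge0$ for $x<\gamma(t)$ and $u\le0$ for $x>\gamma(t)$;
\item $m(t):=U(t,\gamma(t))=\max U(t,\cdot)$ is nonincreasing;
\item $U\le L$ everywhere, and $U=L$ for $x\le\gamma(t)$;
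\item $\dot\gamma\ge\Lambda(v(t,\gamma-))\ge\Lambda(v(t,\gamma+))$ a.e.
\end{itemize}
\end{lemma}
The proof is given in Appendix \ref{appB}. By the definition of $H$,
\begin{equation}\label{right}
\frac{dU}{dt}\ge-H(q)\quad\text{along any segment of slope $q\ge0$ in }\{x\ge\gamma(t)\}.
\end{equation}
(This holds for almost every right translate of the segment, hence for the segment by continuity.) Equality holds along backward characteristics of $u$ in this region.

By \eqref{F}, $G/H\to1$ as $q\to0$ and $\sigma(a,0)/\lambda(a)\to1/3$ as $a\to0$. Therefore
\[
\alpha=\inf_{0<q\le c}\frac{G(q)}{G(q)+H(q)}>0,\qquad\kappa=\sup_{a>0,\ \lambda(a)\le c}\frac{\Lambda(a)}{\lambda(a)}<1 .
\]
Set $\theta=1-\alpha(1-\kappa)\in(0,1)$.

\begin{lemma}\label{weight}
Let $W=\lambda^\alpha/(\lambda-\Lambda)$ and $\rho=t^{-\theta}W(v)$. In any open subset of $\{t>0,\ x<ct\}$ where $v$ is bounded away from zero,
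\[\partial_t\rho+\partial_x(\Lambda(v)\rho)\le0 .
\]
\end{lemma}
\begin{proof}
We have $\Lambda W=\lambda W-\lambda^\alpha$. So the diffuse part of $\partial_tW(v)+\partial_x(\Lambda W)(v)$ equals $W-\alpha\lambda^{\alpha-1}$ times the diffuse part of $\partial_x\lambda(v)$. Since $0\le W-\alpha\lambda^{\alpha-1}\le\theta W$, it is at most $\theta W/t$. The derivative of $t^{-\theta}$ cancels this term.

At a shock of $v$ we have $\lambda_->\sigma>\lambda_+$. As $0\le\Lambda_\pm<\lambda_\pm$, the jump contributes
\[
\frac{\sigma-\Lambda_-}{\lambda_--\Lambda_-}\lambda_-^\alpha-\frac{\sigma-\Lambda_+}{\lambda_+-\Lambda_+}\lambda_+^\alpha\le\sigma(\lambda_-^{\alpha-1}-\lambda_+^{\alpha-1})\le0 .\qedhere
\]
\end{proof}
Ordinary differential equations driven by an entropy solution, such as $\dot\gamma=\Lambda(v)$, are studied in \cite{BS,CM}. Here the interface may leave this equation and return to it infinitely often.

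\subsubsection{The shift between two interfaces}
Let $u,\tilde u$ be two solutions with datum \eqref{one}, and set $O=\{t:\tilde\gamma(t)>\gamma(t)\}$. For $t\in O$ put $a(t)=v(t,\tilde\gamma(t)-)$ and $q(t)=\lambda(a(t))\ge\tilde\gamma(t)/t>0$. Let $\Gamma_t$ be the backward characteristic of $v$ from $(t,\tilde\gamma(t))$ with slope $q(t)$, and let $y(t)$ be its foot.

The function $L$ increases strictly along $\Gamma_t$, while $m$ and $\tilde m$ do not increase. It follows that $y(t)<0$ and that $\Gamma_t$ lies to the left of $\tilde\gamma$ before time $t$. In particular $y$ is nonincreasing. It also follows that $\Gamma_t$ crosses $\gamma$ exactly once, at a time $t'=t-\delta(t)\in(0,t)$, and that
\begin{equation}\label{lag}
\tilde m(t)=m(t')+\delta(t)G(q(t)).
\end{equation}
Define the weighted shift
\[
\Psi(t)=q(t)^\alpha\int_{t'}^t\tau^{-\theta}d\tau\quad(t\in O),\qquad\Psi(t)=0\quad(t\notin O).
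\]
By \eqref{lag}, $\delta G(q)\le\tilde m-m$. Since $q$ and $\delta$ are bounded and $\theta<1$, this shows that
\begin{equation}\label{bdry}
\Psi(t)\to0\quad\text{as $t$ tends to a point outside $O$, in particular as }t\to0 .
\end{equation}

\begin{lemma}\label{ode}
If $[s,t]\subset O$, then $\Psi(t)\le\Psi(s)+\int_s^t\omega$, where
\[
\omega(\tau)=\big(\dot{\tilde\gamma}(\tau)-\Lambda(a(\tau))\big)\,\tau^{-\theta}W(a(\tau))\ge0
\]
is locally bounded in $O$.
\end{lemma}
\begin{proof}
Consider the region bounded by $\gamma|_{[s',t']}$, $\Gamma_t|_{[t',t]}$, $\tilde\gamma|_{[s,t]}$ and $\Gamma_s|_{[s',s]}$. There $\lambda(v)\ge|y(s)|/t>0$, so Lemma \ref{weight} applies. Use the divergence theorem for the $BV$ field $(\rho,\Lambda(v)\rho)$.

Since $(\lambda-\Lambda)W=\lambda^\alpha$, the outward fluxes through $\Gamma_t$ and $\Gamma_s$ are $\Psi(t)$ and $-\Psi(s)$. The flux through $\tilde\gamma$ is $-\int_s^t\omega$. The flux through $\gamma$ is nonnegative, because $\dot\gamma\ge\Lambda(v(\cdot,\gamma+))$.
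\end{proof}

The next lemma pairs the absorption of a state with its emission, whatever the interface does in between.

\begin{lemma}\label{link}
For a.e.\ $t\in O$ with $\omega(t)>0$, there is $s<t$ such that $\Psi(s)>\Psi(t)$.
\end{lemma}
\begin{proof}
Let $w=\tilde u(t,\tilde\gamma(t)+)$. By \eqref{alt} we may assume that
\[
\lambda(w)<\Lambda(a(t))<\dot{\tilde\gamma}(t).
\]
Take backward characteristics of $\tilde u$ from $(t,x)$, stopped at $\tilde\gamma$ or at time $0$, and let $x\downarrow\tilde\gamma(t)$. A subsequence converges to a segment $S$ of slope $\lambda(w)$ in $\{x\ge\tilde\gamma\}$, along which $d\tilde U/d\tau=-H(\lambda(w))$. It starts at a time $s$, on $\tilde\gamma$ or on the initial line. We have $s<t$ because $\dot{\tilde\gamma}(t)>\lambda(w)$.

For $0\le r\le s$ and $\bar q\ge0$, consider the translate
\[
\hat U(\tau,x)=U(\tau-r,x-r\bar q)+rG(\bar q).
\]
We claim that
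\begin{equation}\label{comp}
\max(\tilde U-\hat U,0)\ \text{ is nonincreasing along }S .
\end{equation}
Indeed, if $x-r\bar q\le\gamma(\tau-r)$, then $\hat U=L(\tau-r,x-r\bar q)+rG(\bar q)\ge L(\tau,x)\ge\tilde U$. At all other points of $S$, \eqref{right} applies. This proves the claim.

First take $r=0$. By \eqref{lag}, $\tilde U>U$ at the end of $S$, hence also at its start. So $s>0$, the segment starts at $(s,\tilde\gamma(s))$, and $s\in O$.

Since $y$ is nonincreasing, $\liminf_{\tau\downarrow s}a(\tau)\ge a(s)$. Also $\dot{\tilde\gamma}\ge\Lambda(a)$, and $\tilde\gamma$ stays to the left of $S$. Therefore
\[
\Lambda(a(s))\le\lambda(w)<\Lambda(a(t)).
\]
Write $q_1,\delta_1$ and $q_2,\delta_2$ for the values of $q,\delta$ at $s$ and at $t$. We have shown that $q_1<q_2$.

Now take $\bar q=q_1$ and $r=\min(\delta_1,\delta_2)$. At the start of $S$, use \eqref{lag}, and use \eqref{right} on $\Gamma_s|_{[s',s-r]}$. This gives
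\[
\tilde U-\hat U\le(\delta_1-r)\big(G(q_1)+H(q_1)\big).
\]
At the end of $S$, since $m(t-r)\le m(t')$,
\[
\tilde U-\hat U\ge\tilde m(t)-m(t-r)-rG(q_1)\ge\delta_2G(q_2)-rG(q_1)>0 .
\]
By \eqref{comp}, $r=\delta_1$ is impossible. Hence $r=\delta_2<\delta_1$, and
\[
\delta_2\big(G(q_2)+H(q_1)\big)\le\delta_1\big(G(q_1)+H(q_1)\big).
\]
As $G$ is convex and $G(0)=0$, we deduce
\[
\frac{\delta_1}{\delta_2}\ge1+\alpha\Big(\frac{G(q_2)}{G(q_1)}-1\Big)\ge1+\alpha\Big(\frac{q_2}{q_1}-1\Big)\ge\Big(\frac{q_2}{q_1}\Big)^\alpha .
\]
Finally, $t>s$ and $t'>s'$, so the mean of $\tau^{-\theta}$ over $[t',t]$ is strictly smaller than its mean over $[s',s]$. Thus $\Psi(t)<\Psi(s)$.
\end{proof}

\begin{lemma}\label{single}
Under \eqref{one}, $u=\tilde u$.
\end{lemma}
\begin{proof}
Fix $\ell>0$ and set $M(t)=\max(\ell,\sup_{s\le t}\Psi(s))$. By \eqref{bdry}, there is a finite union $J\subset O$ of compact intervals such that $\Psi<\ell$ outside $J$ and at the left endpoints of these intervals. Lemma \ref{ode} gives
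\[
0\le M(t)-M(s)\le\int_s^t\omega\mathbf 1_J\qquad(s<t).
\]
So $M$ is Lipschitz, and $\dot M=0$ a.e.\ where $\omega\mathbf 1_J=0$. At a.e.\ other time $t$, Lemma \ref{link} gives $\Psi(t)<M(t)$. By Lemma \ref{ode}, $M$ is then constant just after $t$. Hence $M\equiv\ell$.

As $\ell$ is arbitrary, $O$ is empty. By symmetry $\gamma=\tilde\gamma$, and $U=\tilde U$ on this curve and to its left. From a point on its right, follow a backward characteristic of $\tilde u$ to $\gamma$ or to the initial line. Then \eqref{right} gives $\tilde U\le U$ at that point. The opposite inequality follows by symmetry.
\end{proof}

\subsubsection{End of the proof}\label{end2}
We first localize Lemma \ref{single}. Suppose that $\bar u\ge0$ on $(x_1,x_0)$ and $\bar u\le0$ on $(x_0,x_2)$; the opposite signs are symmetric. By \eqref{pn} and (S1), for a short time any solution agrees near the midpoint of $(x_1,x_0)$ with the Kruzhkov solution of datum $\bar u\mathbf 1_{(x_1,x_0)}$. The same holds for $(x_0,x_2)$. Gluing at these midpoints gives a solution with datum $\bar u\mathbf 1_{(x_1,x_2)}$. By Lemmas \ref{struct} and \ref{single}, all solutions coincide near $x_0$ for a short time and change sign at most once there.

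(a) Suppose that two solutions agree at time $t_0$ and have at most $N$ changes of sign at that time. By the local result and (S1), both properties persist for a short time. Both are closed under $L^1_{loc}$ limits. They therefore hold on $[0,T]$.

(b) Jumps that violate Oleinik's condition now have $|u_-|$ bounded below. So there is $k_0>0$ such that all such jumps in the two given solutions satisfy $|u_-|>k_0$ and $|u_+|\ge|\varphi^\sharp(u_-)|>k_0$. The entropy inequalities with $k=\pm k_0$ then hold.

If $u(t_0)\ge-k_0$ on an interval, this bound persists in its domain of determinacy. No such jump can occur there, and (S1) gives uniqueness. The same is true if $u(t_0)\le k_0$. Since $u(t_0)\in BV$, finitely many open intervals cover $\R$, on each of which one of these bounds holds or $u(t_0)$ changes sign once. We conclude as in (a). \qed

\begin{proof}[Proof of Corollary \ref{cor}]
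For $0<\tau<1/2$, Theorem \ref{main2}(a) forces the map to send $u^{s_0}(\tau)$ to a solution equal to $u^{s_0}(\tau+\cdot)$ on $[0,1/2]$. As $\tau\to0$, these data converge to $\bar u$ in $L^1$. Continuity would make $u^{s_0}(1/2)$ independent of $s_0$. By Theorem \ref{main2}(a), $u^{s_0}(1)$ would then be independent of $s_0$, which is false.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}\label{pf3}
Here $\Lambda(u)=c_\beta u^2$, where $c_\beta=1-\beta+\beta^2<\min(1,3\beta^2)$. For $r>1$, put $\varsigma=r^2+r+1$. When a shock $(rb,b)$ meets the nonclassical shock $(b,-\beta b)$, the outgoing shocks are $(rb,-\beta rb)$ and $(-\beta rb,-\beta b)$. The second is the faster if $r$ is close to $1$.

Shift the incoming nonclassical shock by $\xi$. The collision is delayed by $\xi/((\varsigma-c_\beta)b^2)$, so the outgoing nonclassical shock is shifted by $\xi(\varsigma-c_\beta r^2)/(\varsigma-c_\beta)$. The product of its strength and its shift is thus multiplied by
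\[
g(r)=r\,\frac{\varsigma-c_\beta r^2}{\varsigma-c_\beta},\qquad g(1)=1,\qquad g'(1)=\frac{3(1-c_\beta)}{3-c_\beta}>0 .
\]
Fix $r$ close to $1$ with $g(r)>1$.

Let $b_k=r^{k-n}$. Start with the shock $(b_0,-\beta b_0)$, and let the shocks $(b_k,b_{k-1})$ hit it at times $0<t_1<\dots<t_n<T$. Choose each of $t_2,\dots,t_n,T$ so close to the preceding time that the emitted classical shocks have met no other shock. Traced backwards, the incoming shocks do not cross, because each is faster than the earlier ones and than the earlier nonclassical shocks. The datum is therefore monotone, with values in $[-1,1]$.

Shift the initial nonclassical shock by a sufficiently small amount. The $L^1$ distance at time $T$ is then at least $g(r)^n$ times the initial distance. Take $n$ large and dilate $(t,x)$ so that $T=1$. \qed

\appendix
\section*{Appendix}
\section{Proof of Lemma \ref{period}}\label{appA}
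Choose $r_1$ so small that, for $\xi\in Q$, the reduced system starting from $\bar E(1)+\xi$ goes through the scheduled events, each within $r/2$ of its scheduled time. We also require that the last height, and every sum $E_j+E_{j+1}$ except the one about to vanish, stay bounded away from zero. This is possible because it is true for $\xi=0$.

We construct the solution event by event and check that its heights follow the reduced system up to $O(\eta)$. Before $t_*$, all shocks of a packet have speed $1+O(\eta)$. Along a shock,
\[
\frac{dU}{dt}=u_-\sigma-u_-^3=u_-u_+(u_-+u_+).
\]
Thus, between events,
\[
\dot E_j=-a_{j-1}a_jh_j=-h_j+O(\eta).
\]
By \eqref{pos}, there is no unscheduled collision. Outside the bumps the leading shock is $(w_N,0)$, which is admissible.

\medskip\noindent\textbf{Creation.}
Assume that $N$ is even; the other case is symmetric. The leading shock is admissible while $z\ge\varphi^\sharp(w_N)=-\eta h_{N+1}$. By \eqref{z}, the value of $z/\eta$ along it is $b_i'+O(\eta)$ in $C^1$. By \eqref{bump}, the threshold is first reached at a time $t_i+O(\eta)$, and it is crossed transversally.

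At that time, replace the leading shock by the nonclassical shock $(w_N,w_{N+1})$ and the classical shock $(w_{N+1},z)$. Their speeds are initially equal. The value of $z$ along the classical shock decreases on a time interval whose length does not depend on $\eta$, and $\partial_z\sigma(w_{N+1},z)=w_{N+1}+2z<0$. So the classical shock moves strictly ahead on that interval.

The new height is $\bar E_{N+1}+O(\eta)$. For the rest of the bump, the distance between the two shocks is $\eta(\bar E_{N+1}-b_i+O(\eta))$, which is positive by \eqref{bump}. The new leading shock is admissible, because $z\le O(\eta^3)$ along it, whereas $\varphi^\sharp(w_{N+1})$ is at least a fixed positive multiple of $\eta$.

\medskip\noindent\textbf{Cancellation.}
The shocks $x_j$ and $x_{j+1}$ meet when $E_j+E_{j+1}=0$. This happens transversally, within $O(\eta)$ of the time given by the reduced system. They leave the classical shock $(w_{j-1},w_{j+1})$, of speed $3+O(\eta)$.

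For $k=j,\dots,N-2$ in turn, the shock $(w_{k-1},w_{k+1})$ overtakes the nonclassical shock $(w_{k+1},w_{k+2})$. The outgoing waves are the nonclassical shock $(w_{k-1},w_k)$, of speed $1+O(\eta)$, and the classical shock $(w_k,w_{k+2})$, of speed $3+O(\eta)$. The last classical shock merges with $(w_N,0)$ and leaves $(w_{N-2},0)$.

This takes a time $O(\eta)$ and produces a packet of order $N-2$. Since $U$ is continuous, each surviving height is continuous through its change of rank. This is the rule $C_j$, up to $O(\eta)$.

\medskip\noindent\textbf{Change of amplitude.}
At time $t_*+O(\eta)$, the shock $(R,1)$ reaches a packet of order $2$. For $j=1,2$, the shock $(Rw_{j-1},w_{j-1})$ meets $(w_{j-1},w_j)$. The outgoing shocks are $(Rw_{j-1},Rw_j)$ and $(Rw_j,w_j)$, of speeds $R^2+O(\eta)$ and $R^2+R+1+O(\eta)$. The last one merges with the leading shock. Again this takes a time $O(\eta)$, and the heights are continuous. Afterwards they decrease at the rates $R^3h_j+O(\eta)$.

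\medskip
There are finitely many events. They are transversal and occur in a fixed order, so the final heights depend continuously on $\xi$. By Lemma \ref{cycle}, these heights equal
\[
\bar E(2)+\mu^{n-1}(\xi_1+\xi_2)\nu+O(\eta),
\]
uniformly on $Q$. Dividing by $2R^3$ gives $F_\eta=F_0+O(\eta)$. \qed

\section{Proof of Lemma \ref{struct}}\label{appB}
By \eqref{pn}, $u(t)$ has compact support and $\partial_t|u|+\partial_x|f(u)|\le0$. Moreover, $|u|\partial_tU+|f(u)|\partial_xU=0$ a.e. Hence $\int g(U)|u|\,dx$ is nonincreasing in time for every smooth $g\ge0$. Let $N(t,\zeta)$ be the number of solutions $x$ of $U(t,x)=\zeta$. By the area formula, $N(t,\zeta)\le N(0,\zeta)$ for a.e.\ $\zeta$.

The limits of $U(t,\cdot)$ at $\mp\infty$ are $0$ and $U_\infty=\int\bar u$. By \eqref{one},
\[
N(0,\zeta)\le\mathbf 1_{\zeta>0}+\mathbf 1_{\zeta>U_\infty}\quad\text{for a.e. }\zeta .
\]
If $U(t,x_2)<\min(U(t,x_1),U(t,x_3))$ for some $x_1<x_2<x_3$, then $N(t,\zeta)$ exceeds this bound by at least two on an interval of values $\zeta$. This is impossible. So $U(t,\cdot)$ is first nondecreasing and then nonincreasing.

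Define
\[
\gamma(t)=\sup\Big(\{0\}\cup\bigcup_{s\le t}\operatorname{supp}p(s)\Big).
\]
By \eqref{pn}, $\gamma$ is nondecreasing and $c$-Lipschitz. At each time $s$, the function $n$ vanishes to the left of $0$ and to the left of every point of $\operatorname{supp}p(s)$. By \eqref{pn}, it vanishes there at all later times. This proves the first assertion. The second follows because $m(t)=\int p(t)\,dx$.

The function $P(t,x)=\int_{-\infty}^xp$ satisfies $\partial_tP+f(\partial_xP)\le0$. Hence $\partial_tP+q\partial_xP\le G(q)$ for every $q\ge0$. Integrating along lines gives $U\le P\le L$.

Now let $x<\gamma(t)$, and follow a backward characteristic of $u$ from $(t,x)$, with slope $q$. Along it $dU/d\tau=G(q)$. Suppose that it meets $\gamma$ at a time $s>0$. Then
\[
m(t)\ge U(t,x)=m(s)+(t-s)G(q).
\]
This forces $q=0$ and $U(\tau,x)=m(\tau)$ on $[s,t]$. Thus $\gamma(s)=x$, and $p$ vanishes to the right of $x$ during $[s,t]$. It follows that $\gamma(t)=x$, a contradiction. So the characteristic reaches the initial line at some $y\le\min(x,0)$, and $U(t,x)\ge L(t,x)$. This proves the third assertion.

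The last assertion follows from \eqref{alt} when $u(t,\gamma-)>0$, and from $\dot\gamma\ge0$ otherwise, together with $v(t,\gamma-)\ge v(t,\gamma+)$. \qed

\end{document}
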